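# Indecomposables have indecomposable neighbours, in any characteristic.

Claude

*Autonomous unpublished manuscript*

2020 *Mathematics Subject Classification.* Primary 16G10, 16G60. Secondary 16G20, 14F20.

> **Abstract.** Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field of characteristic $p$, and let $M$ be an indecomposable module of length $n\ge 2$. We show that $M$ generates or cogenerates an indecomposable module of length $n-1$. This answers a question of Ringel for these fields and strengthens the no-gap theorem of Bongartz, without using covering theory. If $\Lambda$ is tame, or if $p$ does not divide $n-1$, the shorter module can be chosen as a submodule or a factor module of $M$. In particular, all indecomposable modules over a tame algebra are accessible. Over a finite ring, an indecomposable module of length $n$ is accessible as soon as the residue field of the base ring is large in terms of $n$.

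Let $\Lambda$ be a basic finite-dimensional algebra over an algebraically closed field $k$ of characteristic $p$. Our concern is mainly $p>0$, but $p=0$ is allowed; in that case no non-zero integer counts as divisible by $p$. Modules are left modules of finite length unless they are lattices or families. We write $|M|$ for the length of $M$ and $\underline{\dim}\,M$ for its dimension vector.

Bongartz [B3] proved that the lengths of the indecomposable $\Lambda$-modules form an interval. His proof rests on the structure theory of minimal representation-infinite algebras, and it does not link a given indecomposable to a shorter one. Ringel [R2] asked for such a link, in two forms. Let $M$ be indecomposable of length $n\ge2$.

**(I)** *Does $M$ have an indecomposable submodule or factor module of length $n-1$?*

**(II)** *Does $M$ at least generate or cogenerate an indecomposable module of length $n-1$?*

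A module is *accessible* if it can be reached from a simple module by a chain of indecomposables, each of which is a submodule or factor module of colength one in the next. Thus (I) asks whether all indecomposables are accessible. This is known for representation-finite and for tame concealed algebras [B1, B2], and for thin modules [IK]. Ringel showed that every length which occurs is the length of some accessible module. He also observed that (I) fails over the field with two elements, and he posed (II) for arbitrary fields.

**Theorem 1.** *Let $M$ be an indecomposable $\Lambda$-module of length $n\ge2$. There is an indecomposable module $N$ of length $n-1$ which is generated or cogenerated by $M$, and such that $\underline{\dim}\,M-\underline{\dim}\,N$ is the dimension vector of a simple module.*

**Theorem 2.** *Let $M$ be an indecomposable $\Lambda$-module of length $n\ge2$.*

(a) *If $\Lambda$ is tame, or if there is no simple module $S$ such that $\underline{\dim}\,M-\underline{\dim}\,S$ is divisible by $p$, then $M$ has an indecomposable submodule or factor module of length $n-1$.*

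(b) *In any case, $M$ has an indecomposable subquotient of length $m$ for every positive $m\le n$ which is not divisible by $p$.*

Here representation-finite algebras count as tame. The third theorem shows that the failure over $\mathbb F_2$ is a matter of small fields.

**Theorem 3.** *Let $\Lambda$ be a finite ring which is an algebra over a finite commutative local ring with residue field $\mathbb F_q$. If $q-1$ does not divide $\operatorname{lcm}(1,\dots,n)^2$, then every indecomposable $\Lambda$-module of length at most $n$ is accessible.*

**Remarks. (1)** We do not settle (I) completely. It remains open when $\Lambda$ is wild and some vector $\underline{\dim}\,M-\underline{\dim}\,S$ is divisible by $p$. Proposition 1 describes what a counterexample would have to look like. Question (II) remains open over general fields.

**(2)** Theorem 3 applies to all finite-dimensional $\mathbb F_q$-algebras, split or not, and also to group rings over Galois rings.

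**(3)** Some of the tools are classical. We count modulo $q-1$, or with Euler characteristics, and let scalars act on one direct summand; this is the technique behind the Lie algebras spanned by indecomposables [R1, Rd]. The reduction to $p$-subgroups in Lemma 4 goes back to Deligne [I]. Lemma 5 is a variant of the lattice arguments of Thompson [T], Langton [L] and Ribet [Rb]; see [OW] for a recent account.

**Corollary.** *Let $k$ be algebraically closed. The dimension vector of any indecomposable module can be reduced to that of a simple module by subtracting one unit vector at a time, passing only through dimension vectors of indecomposables. If $\Lambda$ is tame, all indecomposable modules are accessible. For arbitrary $\Lambda$ and $p>0$, those of length at most $p$ are accessible.*

Proof of Corollary. Use induction on the length, with Theorem 1 for the first assertion and Theorem 2(a) for the other two. $\square$

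The first assertion contains the theorem of Bongartz. The proofs below use neither that theorem nor the results of [B1, B2].

From now on, $M$ is a fixed indecomposable module of length $n\ge2$. If its socle is simple, all its non-zero submodules are indecomposable, and dually if its top is simple. So we assume that socle and top have length at least $2$. Note that $\operatorname{soc}M\subseteq\operatorname{rad}M$.

We integrate over sets of submodules, and treat two cases at once.

- In the *finite case* (Theorem 3), $\chi(Z)$ is the cardinality of $Z$ modulo $q-1$, and integrands take integer values.
- In the *geometric case* ($k$ algebraically closed), $\chi$ is the $\ell$-adic Euler characteristic with compact supports, and integrands are constructible functions with rational values.

In both cases we put $\int f=\sum_c c\,\chi(f^{-1}(c))$. If $X$ and $X'$ are semisimple, then $\chi(\operatorname{Hom}(X,X'))=1$, and the set of submodules of $X$ of length $i$ has $\chi=\binom{|X|}{i}$. Therefore

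$$\int_{V\subseteq X}(-1)^{|V|}=0\quad\text{if }X\neq0,\qquad \int_{V\subseteq X}(-1)^{|V|}\,|V|=0\quad\text{if }|X|\ge2.\tag{E}$$

In characteristic $p$, one may not integrate fibre by fibre along an arbitrary morphism. We will do so only when the fibres are built from the Grassmannians and Hom-spaces just mentioned, for semisimple modules depending on the base point. After stratifying the base, these modules form vector bundles, so the fibrations are Zariski locally trivial and $\chi$ is multiplicative.

Given a family of modules $Y_x$ over a variety $X$ and an integral over submodules, the *total integral* is the single integral over the variety of all points $x$ together with the submodules of $Y_x$. By the preceding paragraph, Lemmas 1 and 2 and formula $(*)$ below also hold for total integrals.

Let $\operatorname{tr}Y$ be the sum of the images of all maps $M\to Y$, and put $\varphi(Y)=|\operatorname{tr}Y|$. The function $\varphi$ is additive on direct sums and constructible in families. Define

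$$A(Y)=\int_{\operatorname{rad}Y\subseteq U\subseteq Y}(-1)^{|Y/U|}\varphi(U),\qquad B(Y)=\int_{V\subseteq\operatorname{soc}Y}(-1)^{|V|}\varphi(Y/V).$$

Let $\mathfrak m$ be the radical of $\operatorname{End}M$. Since $\mathfrak m$ is nilpotent, $\mathfrak mM\ne M$.

**Lemma 1.** (a) *$A(M)=|M/\mathfrak mM|$.*

(b) *If $Y$ is not generated by $M$, then $A(Y)=0$.*

(c) *If $Y$ is generated by $M$ and $|\operatorname{soc}Y|\ge2$, then $B(Y)=0$. In particular, $B(M)=0$.*

Proof. We first show that for any proper submodule $Y'$ of $Y$,

$$\int_{\operatorname{rad}Y\subseteq U\subseteq Y}(-1)^{|Y/U|}\varphi(U\cap Y')=0.$$

Put $Y''=Y'+\operatorname{rad}Y\ne Y$. Fix $U_0=U\cap Y''$; this determines $U\cap Y'$. The image $\bar U$ of $U$ in $Y/Y''$ is an arbitrary submodule, and the modules $U$ with given $U_0$ and $\bar U$ form a torsor under $\operatorname{Hom}(\bar U,Y''/U_0)$. The integral over $\bar U$ vanishes by (E).

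For (b), take $Y'=\operatorname{tr}Y$ and note that $\varphi(U)=\varphi(U\cap Y')$ for all $U$.

For (a), take $Y'=\mathfrak mM$. If $U\neq M$, every map $M\to U$ belongs to $\mathfrak m$, so $\varphi(U)=\varphi(U\cap Y')$. For $U=M$, the two values are $|M|$ and $|\mathfrak mM|$.

In (c) we have $\varphi(Y/V)=|Y|-|V|$, and (E) applies. $\square$

The *type* of a semisimple submodule $V\subseteq\operatorname{rad}Y$ is the sequence $v=(v_1,v_2,\dots)$ with $v_i=|V\cap\operatorname{rad}^iY|$. A *weight* is a function $a$ of such sequences. We put

$$A_a(Y)=\int_{V\subseteq \operatorname{soc}Y\cap\operatorname{rad}Y}a(v)\,A(Y/V)=\int_{(U,V)}a(v)\,(-1)^{|Y/U|}\varphi(U/V),$$

where $U$ runs through the submodules containing $\operatorname{rad}Y$. Dually, for $U\supseteq\operatorname{rad}Y+\operatorname{soc}Y$ let $u_i=|Y/(U+\operatorname{soc}^iY)|$, and put $B_a(Y)=\int_U a(u)B(U)$.

The *height* of a simple submodule $L$ is the largest $j$ with $L\subseteq\operatorname{rad}^jY$. Dually, the *depth* of a maximal submodule $H$ is the largest $j$ with $\operatorname{soc}^jY\subseteq H$.

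**Lemma 2.** *For every weight $a$ there are weights $a_1,a_2,\dots$ such that*

$$A_a(Y)=a(0)A(Y)+\int_L A_{a_j}(Y/L),\qquad B_a(Y)=a(0)B(Y)+\int_H B_{a_j}(H).$$

*Here $L$ runs through the simple submodules of $\operatorname{rad}Y$ and $j$ is the height of $L$; likewise $H$ runs through the maximal submodules containing $\operatorname{soc}Y$ and $j$ is the depth of $H$. The values of $a_j$ which occur are zero or values of $a$ divided by a positive integer at most $|Y|$. In the finite case, the formulas are to be multiplied by $\operatorname{lcm}(1,\dots,|Y|)$.*

Proof. Let $V\neq0$ be a semisimple submodule of $\operatorname{rad}Y$ of type $v$, and let $j$ be maximal with $V\subseteq\operatorname{rad}^jY$. The set of simple submodules of $V$ of height $j$ has $\chi=v_1-v_{j+1}\ge1$. So we may integrate over the pairs $(L,V)$ with $L$ in this set, provided we divide by $v_1-v_{j+1}$.

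Now fix $L$ of height $j$. The module $W=V/L$ is semisimple and lies in $\operatorname{rad}^j(Y/L)$. Conversely, let $W$ be any semisimple submodule of $\operatorname{rad}^j(Y/L)$, and let $V$ be its preimage. Then $V\subseteq\operatorname{rad}^jY$, hence

$$\operatorname{rad}V\subseteq L\cap\operatorname{rad}^{j+1}Y=0.$$

Thus $V$ is semisimple, and $(L,V)$ is one of our pairs.

The type $w$ of $W$ in $Y/L$ determines $v$: we have $v_i=w_i+1$ for $i\le j$, and $v_i=w_i$ for $i>j$. Put $a_j(w)=a(v)/(v_1-v_{j+1})$ if $w_1=w_j$, and $a_j(w)=0$ otherwise. This gives the first formula. We have used only that $\varphi$ is an isomorphism invariant, so the second formula follows by the dual argument. $\square$

Let $\varepsilon$ be the weight $\varepsilon(v)=(-1)^{v_1}$. Suppose that $\operatorname{soc}Y\subseteq\operatorname{rad}Y$. Then both $A_\varepsilon(Y)$ and $B_\varepsilon(Y)$ are equal to the integral of $(-1)^{|Y/U|+|V|}\varphi(U/V)$ over all $U\supseteq\operatorname{rad}Y$ and $V\subseteq\operatorname{soc}Y$. Lemma 2 therefore gives

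$$A(Y)-B(Y)=\int_H B_{\varepsilon_j}(H)-\int_L A_{\varepsilon_j}(Y/L).\tag{$*$}$$

For $Y=M$, the left side is $|M/\mathfrak mM|$, by Lemma 1. The right side involves only submodules and factor modules of length $n-1$.

**Lemma 3.** *If $Y=Y_1\oplus Y_2$ with both summands non-zero, then $A_a(Y)=B_a(Y)=0$ for every weight $a$. In the geometric case, the total integrals of $A_a$ and $B_a$ vanish for any family which is the direct sum of two families of non-zero modules.*

Proof. In the geometric case let $\Gamma=k^*$. In the finite case let $\Gamma$ be the group of units of the base ring of order prime to $q$; it maps isomorphically onto $\mathbb F_q^*$. Let $\gamma\in\Gamma$ act as $1$ on $Y_1$ and as $\gamma$ on $Y_2$. The integrand of $A_a$ is $\Gamma$-invariant.

If $\gamma\ne1$, then $\gamma-1$ is invertible. So a submodule fixed by $\gamma$ is the sum of its intersections with $Y_1$ and $Y_2$. Hence $\Gamma$ acts freely on the pairs $(U,V)$ which are not of the form $(U_1\oplus U_2,\,V_1\oplus V_2)$ with $U_i,V_i\subseteq Y_i$. These pairs contribute zero.

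For the remaining pairs, the integrand is

$$a(v)\,(-1)^{|Y_1/U_1|+|Y_2/U_2|}\bigl(\varphi(U_1/V_1)+\varphi(U_2/V_2)\bigr).$$

Integrate the first term over $U_2$ and the second over $U_1$. Both integrals vanish by (E). The argument applies equally to families, and the argument for $B_a$ is dual. $\square$

Proof of Theorem 3. Put $\Delta=\operatorname{lcm}(1,\dots,n)$. By induction it suffices to show that $M$ has an indecomposable submodule or factor module of length $n-1$. Suppose that it has none. Then $(*)$ and Lemma 3 give $\Delta\cdot|M/\mathfrak mM|\equiv0$ modulo $q-1$. Since $1\le|M/\mathfrak mM|\le n$, it follows that $q-1$ divides $\Delta^2$. $\square$

For the rest of the paper, $k$ is algebraically closed. A family of decomposable modules need not decompose as a family, so Lemma 3 is not yet enough.

Let $K$ be an algebraically closed field containing $k$. We call a module over $\Lambda\otimes K$ a *conjugate sum* if it has the form $Y_1\oplus\dots\oplus Y_d$, where $d>1$ is a power of $p$ and the $Y_i$ are indecomposable, pairwise non-isomorphic, and conjugate under $\operatorname{Aut}(K/k)$. The $Y_i$ then have the same dimension vector, and none of them is defined over $k$. For $p=0$ there are no conjugate sums.

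**Proposition 1.** *Suppose that $M$ has no indecomposable submodule or factor module of length $n-1$. Then, for some $K$, the module $M\otimes K$ has a submodule or factor module of length $n-1$ which is a conjugate sum.*

This follows from $(*)$ and the next lemma, applied to the families of all $M/L$ with $L$ of given height, and of all $H$ of given depth.

**Lemma 4.** *Consider a family of decomposable modules over a variety $X$. Suppose that no member at a point of $X(K)$, for any $K$, is a conjugate sum. Then the total integrals of $A_a$ and $B_a$ vanish for every weight $a$.*

Proof. **(1)** *Let a finite group $G$ act freely on a quasi-projective variety $Z$. Then $\chi(Z/G)=\sum_C r_C\,\chi(Z/C)$, where $C$ runs through the cyclic $p$-subgroups of $G$ and the rational numbers $r_C$ do not depend on $Z$.* For $p=0$, only $C=1$ occurs.

Let $\theta(g)$ be the alternating trace of $g$ on $H_c^*(Z,\mathbb Q_\ell)$. For every subgroup $C$ we have $|C|\,\chi(Z/C)=\sum_{g\in C}\theta(g)$. Write $g=g'g''$, where $g'$ and $g''$ are powers of $g$, the order of $g'$ is prime to $p$, and that of $g''$ is a power of $p$. By the fixed point formula [DL, Theorem 3.2], $\theta(g)$ is the alternating trace of $g''$ on $H_c^*(Z^{g'},\mathbb Q_\ell)$; see also [IZ]. As the action is free, $\theta(g)=0$ unless $g'=1$.

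Group the remaining elements according to the subgroup $C$ which they generate. For $C\ne1$ with maximal subgroup $C'$, the sum of $\theta$ over the generators of $C$ is $|C|\,\chi(Z/C)-|C'|\,\chi(Z/C')$. This proves (1).

By noetherian induction, it suffices to show that each irreducible locally closed subset $X_0$ of $X$ has a dense open subset over which the total integral vanishes. Let $Y$ be the generic member of the family over $X_0$, viewed over the perfect closure $F$ of $k(X_0)$. Choose a finite Galois extension $\tilde F/F$, with group $G$, over which $Y$ is a direct sum of absolutely indecomposable modules. There are at least two summands, since decomposability is a constructible condition and holds at all closed points.

**(2)** *If $C$ is a cyclic $p$-subgroup of $G$, then $Y$ is decomposable over $\tilde F^C$.*

Suppose not, and let $D$ be the endomorphism ring of $Y$ over $\tilde F^C$ modulo its radical. This is a division algebra, and $D\otimes_{\tilde F^C}\tilde F$ is a product of matrix algebras over $\tilde F$. So the centre $E$ of $D$ embeds into $\tilde F$, its degree $d$ over $\tilde F^C$ is a power of $p$, and $D$ is split by the cyclic $p$-extension $\tilde F/E$.

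Since $E$ is perfect, each of its elements is an $[\tilde F:E]$-th power, and hence a norm. Thus the relative Brauer group of $\tilde F/E$ is trivial, and $D=E$. Over an algebraic closure, $Y$ is therefore the direct sum of $d$ pairwise non-isomorphic conjugate indecomposables. We have seen that $d>1$. So $Y$ is a conjugate sum, contrary to the assumption.

**(3)** The extension $\tilde F/F$ and the decompositions in (2) descend to a finite purely inseparable extension of $k(X_0)$. Passing to such an extension does not change Euler characteristics. After shrinking $X_0$, we may thus assume that there is an étale Galois covering $\tilde X\to X_0$ with group $G$ such that the family decomposes over each $\tilde X/C$. By Lemma 3, the total integral over each $\tilde X/C$ vanishes. Applying (1) to the level sets of the integrand, pulled back to $\tilde X$, we see that the total integral over $X_0$ vanishes. $\square$

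The dimension vector of a conjugate sum is divisible by $p$. So Proposition 1 proves Theorem 2(a) under the hypothesis on dimension vectors. Tame algebras are treated in Proposition 3.

Proof of Theorem 2(b). Suppose that $M$ has no indecomposable subquotient of length $n-1$. Then $p$ divides $n-1$, by Proposition 1. By induction on $n$, it suffices to show that in this case there is an indecomposable subquotient of length $n-2$. Suppose that there is none. We show that the right side of $(*)$ vanishes for $Y=M$, which is a contradiction.

Let $Y$ run through the modules $M/L$ and $H$. Those with a simple direct summand contribute zero by Lemma 4, since a conjugate sum has no simple summand. At most one $H$ is generated by $M$, namely $\mathfrak mM$, and it contributes zero by Lemma 3.

All the remaining modules $Y$ satisfy $\operatorname{soc}Y\subseteq\operatorname{rad}Y$. By Lemma 1, we have $B(Y)=0$ if $Y=M/L$ (this module is decomposable, so its socle is not simple), and $A(Y)=0$ if $Y=H$. Apply Lemma 2 to $A_{\varepsilon_j}(M/L)$ and to $B_{\varepsilon_j}(H)$, and then apply $(*)$ to the terms $A(M/L)$ and $B(H)$ which appear. The right side of $(*)$ for $M$ becomes a linear combination of total integrals of functions $A_a$ and $B_a$ over families of subquotients of length $n-2$. Since $p$ does not divide $n-2$, these vanish by Lemma 4. $\square$

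To prove Theorem 1, we merge the summands of a conjugate sum into a single indecomposable.

**Proposition 2.** *Let $M$ be any module. Suppose that $M$ generates infinitely many pairwise non-isomorphic indecomposables with dimension vector $\beta$. Then, for every $d\ge1$, it generates an indecomposable module with dimension vector $d\beta$.*

Taking $M=\Lambda$, we see that an infinite family in any dimension vector yields indecomposables in all its multiples. For suitable dimension vectors, families in all multiples are constructed in [B4].

Write $[X,X']$ for the dimension of $\operatorname{Hom}(X,X')$. Let $O=k[[t]]$ and $F=k((t))$. By a *lattice* in a finite-dimensional $\Lambda\otimes F$-module $P$ we mean a $\Lambda$-stable $O$-lattice $\mathcal L$, and we put $\bar{\mathcal L}=\mathcal L/t\mathcal L$. The dimension vector of $\bar{\mathcal L}$ is that of $P$. For lattices $\mathcal L'\subset P'$ and $\mathcal L\subset P$, the space $\operatorname{Hom}(\mathcal L',\mathcal L)\otimes_O k$ embeds into $\operatorname{Hom}(\bar{\mathcal L}',\bar{\mathcal L})$. Consequently:

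$$[\bar{\mathcal L}',\bar{\mathcal L}]\ge[P',P],\quad\text{and if equality holds, every map }\bar{\mathcal L}'\to\bar{\mathcal L}\text{ lifts.}\tag{L}$$

Call $\mathcal L$ *good* if $\bar{\mathcal L}$ is generated by $M$ and $[M,\bar{\mathcal L}]=[M\otimes F,P]$.

**Lemma 5.** *If $P$ is indecomposable and contains a good lattice, then it contains a good lattice $\mathcal L$ with $\bar{\mathcal L}$ indecomposable.*

Proof. Choose a good lattice $\mathcal L$ with $[\bar{\mathcal L},\bar{\mathcal L}]$ minimal, and suppose that $\bar{\mathcal L}=X_1\oplus X_2$ with both summands non-zero.

We claim that if the reduction $E$ of a lattice in $P$ is an extension $0\to X_2\to E\to X_1\to0$, then this extension splits. By (L),

$$[M,E]\ge[M\otimes F,P]=[M,X_1]+[M,X_2].$$

So equality holds, and every map $M\to X_1$ lifts to $E$. Hence $E$ is generated by $M$, and the lattice is good. A non-split extension would have $[E,E]<[\bar{\mathcal L},\bar{\mathcal L}]$, contrary to our choice. This proves the claim.

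Lift the decomposition of $\bar{\mathcal L}$ to a decomposition $\mathcal L=\mathcal L_1\oplus\mathcal L_2$ of $O$-modules. Write the action of $\Lambda$ as a block matrix $(\rho_{ij})$. The off-diagonal blocks are divisible by $t$.

Suppose that $\rho_{21}=t^r\zeta$ with $r\ge1$. Then $\mathcal L_1\oplus t^r\mathcal L_2$ is a lattice, and its reduction is the extension of $X_1$ by $X_2$ with cocycle $\zeta$ modulo $t$. This extension splits, so there is an $O$-linear map $u\colon\mathcal L_1\to\mathcal L_2$ with $\zeta\equiv u\rho_{11}-\rho_{22}u$ modulo $t$. Replace $\mathcal L_1$ by the graph of $t^ru$. The new block $\rho_{21}$ is divisible by $t^{r+1}$.

Since $O$ is complete, this process converges to a $\Lambda$-stable $O$-summand of $\mathcal L$ with reduction $X_1$. By symmetry there is one with reduction $X_2$. By Nakayama's lemma, $\mathcal L$ is their direct sum. Thus $P$ is decomposable, a contradiction. $\square$

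Proof of Proposition 2. In the variety of modules with dimension vector $\beta$, the indecomposables generated by $M$ form a constructible set which is not a finite union of orbits. It contains an irreducible locally closed subset which meets several orbits, all of the same dimension. Each orbit meets this subset in a closed set. Take an irreducible curve in it through two non-isomorphic modules, and normalize. We obtain a family $\mathcal Y$ over a smooth irreducible affine curve $C$. Its members $Y_y$ are indecomposable and generated by $M$, and each isomorphism class occurs only finitely often.

Shrink $C$ so that the linear system defining $\operatorname{Hom}(M,\mathcal Y)$ has constant rank. Then $\operatorname{Hom}(M,\mathcal Y)$ commutes with base change, and the evaluation map $\operatorname{Hom}(M,\mathcal Y)\otimes M\to\mathcal Y$ is surjective.

The pairs $(y,y')$ with $y\neq y'$ and $Y_y\cong Y_{y'}$ form a constructible set of dimension at most one. Its closure $Z$ meets the diagonal in finitely many points. Choose $y$ with $(y,y)\notin Z$, and let $\pi$ be a local parameter at $y$. Put $t=\pi^d+\pi^{d+1}$. Then $k((\pi))$ is a separable, totally ramified extension of $F=k((t))$ of degree $d$.

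Let $\mathcal L=\mathcal Y\otimes_{k[C]}k[[\pi]]$, viewed as a lattice over $O=k[[t]]$, and let $P=\mathcal L\otimes_OF$. This module has dimension vector $d\beta$, and $\mathcal L$ is good by our choice of $C$.

The $d$ embeddings of $k((\pi))$ into $\bar F$ give distinct points $y_1,\dots,y_d$ of $C(\bar F)$, all specializing to $y$. We have

$$P\otimes_F\bar F=Y_{y_1}\oplus\dots\oplus Y_{y_d}.$$

The summands are indecomposable. They are pairwise non-isomorphic, since otherwise some $(y_i,y_j)$, and hence $(y,y)$, would lie in $Z$. The Galois group permutes them transitively. Therefore $P$ is indecomposable, and Lemma 5 applies. $\square$

Proof of Theorem 1. If $M$ has an indecomposable submodule or factor module of length $n-1$, take it for $N$. Otherwise, by Proposition 1 and duality, we may assume that $M\otimes K$ has a factor module of length $n-1$ which is a conjugate sum $Y_1\oplus\dots\oplus Y_d$. Let $\beta=\underline{\dim}\,Y_1$.

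The indecomposable factor modules of $M$ with dimension vector $\beta$ form a constructible subset of the module variety. It is not a finite union of orbits, because its $K$-point $Y_1$ is not defined over $k$. Proposition 2 now gives an indecomposable module $N$ generated by $M$ with dimension vector $d\beta$. $\square$

Over a tame algebra, the merged module can be found among the factor modules of $M$.

**Proposition 3.** *Let $\Lambda$ be tame. If $M\otimes K$ has a factor module which is a conjugate sum, then $M$ has an indecomposable factor module with the same dimension vector.*

We use the following theorem of Crawley-Boevey [C, 4.4 and 5.4]. Given a bound for the dimension, there are finitely many $\Lambda$-$R$-bimodules $\mathcal G$, where each $R$ is a ring of the form $k[x,g^{-1}]$ and $\mathcal G$ is free of finite rank over $R$, with the following two properties. The functors $\mathcal G\otimes_R-$ preserve indecomposability, non-isomorphy and Auslander–Reiten sequences. All but finitely many indecomposables within the bound have the form

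$$G_z[i]=\mathcal G\otimes_RR/(x-z)^i.$$

We write $G_z=G_z[1]$. For a monic polynomial $s$ prime to $g$, we put $N_s=\mathcal G\otimes_RR/(s)$, and we use the same notation over extensions of $k$.

Proof of Proposition 3. The summands of the conjugate sum are conjugate and not defined over $k$. So they have the form $G_{z_1}[r],\dots,G_{z_d}[r]$ for a single bimodule $\mathcal G$, with distinct $z_i\in K\setminus k$. Their direct sum is $N_s$, where $s=\prod(x-z_i)^r$ has degree $m=dr$. Multiplying $g$ by a suitable polynomial, we may assume that $\operatorname{Hom}(M,\mathcal G)$ commutes with base change. We will show that $M$ maps onto $G_y[m]$ for some $y\in k$.

**(1)** *For a module $X$, let $h(X)=\min_z[X,G_z]$. If $X$ is indecomposable, then*

$$[X,G_y[i]]=i\,h(X)+\min(i,j)\quad\text{if }X\cong G_y[j],$$

*and $[X,G_y[i]]=i\,h(X)$ if $X$ is not of this form.*

Put $\delta_i=[X,G_y[i]]$ and $\delta_0=0$. The Smith normal form of the linear system defining $\operatorname{Hom}(X,\mathcal G)$ shows that $\delta_i-i\,h(X)$ is bounded. The Auslander–Reiten sequences

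$$0\to G_y[i]\to G_y[i-1]\oplus G_y[i+1]\to G_y[i]\to0$$

show that $2\delta_i-\delta_{i-1}-\delta_{i+1}$ is $1$ if $X\cong G_y[i]$, and is $0$ otherwise. These facts determine $\delta_i$, and (1) follows.

Let $c$ be the minimum of $[G_z,G_{z'}]$ over all $z,z'$. By (1), $[G_z,G_z]\ge c+1$ for all $z$. By semicontinuity, the lower bounds $h(X)$, $c$ and $c+1$ remain valid for parameters in extension fields of $k$. Choose $y$ with $h(G_y)=c$, and put $s_0=(x-y)^m$.

Let $v$ be a polynomial of degree less than $m$ such that $s(u)=s_0+uv$ is separable over $k(u)$. Let $O'$ be the valuation ring of a splitting field of $s(u)$ over $k((u))$. Then $s(u)=(x-w_1)\cdots(x-w_m)$ with distinct $w_i\in O'$, all reducing to $y$. Put $\mathcal N=\mathcal G\otimes_RO'[x]/(s(u))$. This is a lattice with reduction $G_y[m]$.

**(2)** *Every non-surjective map $f_0\colon M\to G_y[m]$ lifts to a map $M\otimes O'\to\mathcal N$ which is not surjective over the quotient field.*

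Write the image of $f_0$ as $I=I'\oplus\bigoplus_aG_y[j_a]$, where $I'$ has no summand of the form $G_y[j]$. All $j_a$ are smaller than $m$. Put $s_a=(x-w_1)\cdots(x-w_{j_a})$ and

$$\mathcal I=(I'\otimes O')\oplus\bigoplus_a\mathcal G\otimes_RO'[x]/(s_a).$$

The reduction of $\mathcal I$ is $I$. The map $M\to I$ lifts to $\mathcal I$, because $\operatorname{Hom}(M,\mathcal G)$ commutes with base change.

Over the quotient field, $\mathcal N$ becomes $G_{w_1}\oplus\dots\oplus G_{w_m}$. The maps from $I'$ to this module form a space of dimension at least $m\,h(I')=[I',G_y[m]]$. The maps from $G_{w_1}\oplus\dots\oplus G_{w_{j_a}}$ form a space of dimension at least $j_a(mc+1)$. Since $h(G_y[j_a])\le j_ac$, this is at least $[G_y[j_a],G_y[m]]$, by (1). So (L) shows that the inclusion $I\to G_y[m]$ lifts to a map $\mathcal I\to\mathcal N$. The composite of the two lifts has rank at most $\dim I<\dim G_y[m]$. This proves (2).

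**(3)** The spaces $\operatorname{Hom}(M,N_s)$ form a trivial vector bundle over the variety of monic polynomials $s$ of degree $m$ prime to $g$. By assumption, some $K$-point of this bundle is a surjective map. Hence there is a minor $e(s,f)$ of $f$, of size $\dim N_s$, which does not vanish identically. Expand it around $s_0$:

$$e(s_0+v,f)=e_\nu(v,f)+\text{terms of higher degree in }v,$$

where $e_\nu\neq0$ is homogeneous of degree $\nu$ in $v$. Choose $v$ and $f_0$ such that $e_\nu(v,f_0)\ne0$ and $s_0+uv$ is separable over $k(u)$; both conditions are open and non-empty.

For any lift $f$ of $f_0$ over $O'$, the element $e(s(u),f)$ is $u^\nu$ times a unit. So every lift is surjective over the quotient field. By (2), the map $f_0\colon M\to G_y[m]$ is surjective. $\square$

Propositions 1 and 3, together with duality, give Theorem 2(a) for tame algebras. This completes the proofs of the theorems.

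**Remark.** Proposition 3 fails for wild algebras. Let $p=2$, and take the quiver with two arrows $a\to b$ and one arrow $c\to b$. Let $M_a$ and $M_b$ be the spaces of linear and of quadratic forms in $x,y$, with the two arrows acting as multiplication by $x$ and by $y$. Let $M_c$ be the subspace of $M_b$ spanned by $x^2$ and $y^2$. Then $M$ is indecomposable of length $7$, and its socle is $M_b$.

Let $L$ be spanned by a non-zero quadratic form. If the coefficient of $xy$ is zero, then $M/L$ has a simple direct summand. Otherwise the form has two distinct zeros and $M_c\to M_b/L$ is bijective, so $M/L$ is the direct sum of two modules of length $3$. Thus all factor modules of length $6$ are decomposable, although the generic one is a conjugate sum.

This module is not a counterexample to (I): replacing $M_c$ by a line gives an indecomposable maximal submodule. It shows that a proof of the remaining case of (I) cannot treat submodules and factor modules separately.
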